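\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\Exh}{\mathrm{Exh}}

\title{On the additivity and cofinality of tall analytic P-ideals}
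\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the tall analytic P-ideals whose additivity and cofinality agree with those of the null ideal in every forcing extension. Not all of them do, which answers a question going back to Hern\'andez-Hern\'andez and Hru\v{s}\'ak, and consistently their additivities take uncountably many values. We also construct a tall analytic P-ideal that cannot be diagonalized without adding a dominating real.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $\I$ on $\omega$ is a \emph{P-ideal} if each of its countable subfamilies has a $\subseteq^*$-upper bound in $\I$. It is \emph{tall} if each infinite set has an infinite subset in $\I$. Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{HH} made a systematic study of four cardinal invariants of tall analytic P-ideals:
\begin{itemize}
    \item $\add^*(\I)$, the least size of a subfamily of $\I$ with no $\subseteq^*$-upper bound in $\I$,
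    \item $\cof(\I)$, the least size of a $\subseteq^*$-cofinal subfamily of $\I$,
    \item $\cov^*(\I)$, the least size of a subfamily of $\I$ such that every infinite set has infinite intersection with one of its members,
    \item $\non^*(\I)$, the least size of a family of infinite sets such that no member of $\I$ has infinite intersection with all of them.
\end{itemize}
The first two are tied to the ideal $\Null$ of Lebesgue null sets. The following bounds come from the work of Todorcevic \cite{Tod} (see also \cite{HH}).

\begin{theorem}\label{known}
If $\I$ is a tall analytic P-ideal, then $\add(\Null)\leq\add^*(\I)\leq\bbb$ and $\ddd\leq\cof(\I)\leq\cof(\Null)$.
\end{theorem}

The classical examples attain the outer bounds. For the summable ideal this is due to Bartoszy\'nski (see \cite{BJ}), for the density zero ideal $\Z$ to Fremlin \cite{Fre}, and for all tall summable ideals and tall density ideals it is proved in \cite{HH}. The case of density ideals was recently applied to null additive sets in \cite{Schemes}. The problem we solve goes back to \cite{HH} (see also \cite{Hrus} and \cite{BFV}):
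\begin{center}
\emph{Do $\add^*(\I)=\add(\Null)$ and $\cof(\I)=\cof(\Null)$ hold\\ for every tall analytic P-ideal $\I$?}
\end{center}

We show that neither equality is provable, and we determine the ideals for which they can be forced to fail. By a theorem of Solecki \cite{Sol}, the analytic P-ideals are the ideals of the form
$$\Exh(\varphi)=\{A\subseteq\omega:\lim_n\varphi(A\setminus n)=0\},$$
where $\varphi$ is a lower semicontinuous submeasure. The dividing line is the following property of $\varphi$.

\begin{definition}\label{udl}
A submeasure $\varphi$ is \emph{uniformly density-like} if for every $\varepsilon>0$ there is $\delta>0$ such that for every $m$ there is $L$ with the following property: among any $L$ finite sets of submeasure less than $\delta$, there are $m$ whose union has submeasure less than $\varepsilon$.
\end{definition}

The name refers to the density-like submeasures of Solecki and Todorcevic \cite{SolTod}, for which infinitely many sets are selected out of infinitely many. Conditions of this kind were also studied by M\'atrai \cite{Mat} in connection with Tukey reducibility. For us the essential point is the finite bound $L$.

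\begin{theorem}\label{main}
Let $\I=\Exh(\varphi)$ be a tall analytic P-ideal.
\begin{enumerate}
    \item If $\varphi$ is not uniformly density-like, then $\add^*(\I)=\add(\Null)$ and $\cof(\I)=\cof(\Null)$, and this remains true in every forcing extension.
    \item If $\varphi$ is uniformly density-like, then some c.c.c.\ forcing extension satisfies
    $$\add(\Null)<\add^*(\I)=\cof(\I)<\cof(\Null).$$
\end{enumerate}
Both cases occur.
\end{theorem}

Our method comes from the work of Cie\'slak and Mart\'inez-Celis \cite{CM} on the ideals of $\I$-Laver and $\I$-Miller trees, which is continued in \cite{CGMY}. They bound a family in two steps. First they allow countably many bounds instead of one, which leads to their invariant $\add^*_\omega(\I)$, and then they merge these bounds with a single dominating function. They also identify an obstruction to the first step: a set of bounded width absorbs only finitely many members of an eventually different family. In our setting the countably many bounds are sets of submeasure at most $2^{-k}$, which need not belong to the ideal, and Definition \ref{udl} says that there is no obstruction of bounded width. The forcing arguments use the preservation technique of Judah and Shelah \cite{JS} and Brendle \cite{Bre}. The closest earlier results we know are the separations obtained with this technique for Yorioka ideals (\cite{KO}, \cite{CarMej}) and for gaps in quotients by $F_\sigma$ ideals (\cite{BreMej}).

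The same obstruction has a consequence for covering numbers. A forcing \emph{diagonalizes} $\I$ if it adds an infinite set almost disjoint from all ground model members of $\I$. Laflamme \cite{Laf} diagonalized every $F_\sigma$ ideal without adding unbounded reals. Raghavan and Shelah \cite{RS} showed that this does not extend to analytic P-ideals, by proving $\cov^*(\Z)\leq\ddd$. Whether $\ddd$ can be replaced with $\bbb$ for $\Z$ is discussed in \cite{Rag} and \cite{Cie}. We do not address that question, but we find a tall analytic P-ideal $\K$ with $\cov^*(\K)\leq\bbb$ in ZFC.

Section 2 contains the first half of Theorem \ref{main} and section 3 the second half. In section 4 we give examples and separate many additivities at once. Section 5 deals with the ideal $\K$.

All ideals are proper and contain the finite sets. Ideals on other countable sets are identified with ideals on $\omega$. A \emph{submeasure} is a monotone and subadditive function $\varphi:\mathcal{P}(\omega)\to[0,\infty]$ which vanishes at $\emptyset$ and is finite on finite sets. We always assume it to be lower semicontinuous, i.e.\ $\varphi(A)=\sup_n\varphi(A\cap n)$. It is then countably subadditive and determined by its values on finite sets, and we use these values to interpret it in forcing extensions. The ideal $\Exh(\varphi)$ is tall if and only if $\varphi(\{n\})\to0$, so tallness is absolute. The phrase ``among any $L$ sets'' refers to a sequence of length $L$, possibly with repetitions.

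A \emph{slalom} on an infinite set $b\subseteq\omega$ is a function $S:b\to[\omega]^{<\omega}$. It \emph{captures} $x\in\omega^b$ if $x(n)\in S(n)$ for almost all $n\in b$. We will use Bartoszy\'nski's characterization of the invariants of $\Null$ (see \cite[Section 2.3]{BJ} and \cite[Section 5]{Blass}).

\begin{theorem}\label{slaloms}
Let $h:\omega\to\omega\setminus\{0\}$ tend to infinity, and consider the slaloms on $\omega$ with $|S(n)|\leq h(n)$ for all $n$. Then $\add(\Null)$ is the least size of a subset of $\omega^\omega$ whose elements are not all captured by one such slalom, and $\cof(\Null)$ is the least number of such slaloms needed to capture every element of $\omega^\omega$.
\end{theorem}

\section{Spread sequences}

Fix a submeasure $\varphi$. A sequence $\langle F_i:i<L\rangle$ of finite sets is \emph{$(m,\varepsilon)$-spread} if the union of any $m$ of its terms has submeasure at least $\varepsilon$. Thus a set of submeasure less than $\varepsilon$ contains fewer than $m$ of the terms, however long the sequence is. We first check that spread sequences can be moved away from any initial segment.

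\begin{lemma}\label{spread}
Suppose that $\varphi$ is not uniformly density-like. Then there are $\varepsilon>0$ and a strictly increasing sequence $\langle m_k:k\in\omega\rangle$ of positive integers such that, for all $k,n,L\in\omega$, there is an $(m_k,\varepsilon)$-spread sequence of length $L$ whose terms are subsets of $\omega\setminus n$ of submeasure less than $2^{-k}$.
\end{lemma}
\begin{proof}
Let Definition \ref{udl} fail at $2\varepsilon$. For each $k$ there is $m_k$ for which there are arbitrarily long $(m_k,2\varepsilon)$-spread sequences of sets of submeasure less than $\min\{2^{-k},\varepsilon\}$. This remains true when $m_k$ is increased, so we may take the $m_k$ positive and strictly increasing. Given $n$ and $L\geq1$, take such a sequence of length $2^nL$. Some $L$ of its terms have the same intersection $s$ with $n$. Since $\varphi(s)<\varepsilon$, removing $s$ from these terms leaves an $(m_k,\varepsilon)$-spread sequence.
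\end{proof}

The next proof first dominates a family of reals and then localizes it below the bound. This order of steps also appears in Pawlikowski's characterization of $\add(\Null)$ in \cite{Paw}.

\begin{theorem}\label{top}
If $\I=\Exh(\varphi)$ is tall and $\varphi$ is not uniformly density-like, then $\add^*(\I)=\add(\Null)$ and $\cof(\I)=\cof(\Null)$.
\end{theorem}
\begin{proof}
Take $\varepsilon$ and $\langle m_k:k\in\omega\rangle$ from Lemma \ref{spread}. Note that $\bigcup_kF_k\in\I$ whenever each $F_k$ is finite and $\varphi(F_k)<2^{-k}$. Write $x<^*g$ if $x(k)<g(k)$ for almost all $k$.

\begin{claim}
There are sets $D_x\in\I$ for $x\in\omega^\omega$, and functions $g_B\in\omega^\omega$ for $B\in\I$, such that $D_x\subseteq^*B$ implies $x<^*g_B$.
\end{claim}
\begin{proof}[Proof of the claim]
Given $k$ and $n$, apply Lemma \ref{spread} to get a spread sequence of length $m_k$ outside $n+k$. By subadditivity one of its terms, say $G_{k,n}$, satisfies
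$$\varepsilon/m_k\leq\varphi(G_{k,n})<2^{-k}.$$
Put $D_x=\bigcup_kG_{k,x(k)}$, and let $g_B(k)$ be the least $n$ with $\varphi(B\setminus n)<\varepsilon/m_k$. Suppose $D_x\subseteq^*B$. As $\min G_{k,x(k)}\geq x(k)+k$, we have $G_{k,x(k)}\subseteq B\setminus x(k)$ for almost all $k$. For these $k$ we get $\varphi(B\setminus x(k))\geq\varepsilon/m_k$, and so $x(k)<g_B(k)$.
\end{proof}

\begin{claim}
For each $g\in\omega^\omega$ there are sets $E^g_x\in\I$ for $x<^*g$, and slaloms $S^g_B$ for $B\in\I$, such that $|S^g_B(k)|<m_k$ for all $k$, and $S^g_B$ captures $x$ whenever $E^g_x\subseteq^*B$.
\end{claim}
\begin{proof}[Proof of the claim]
For each $k$ let $\langle F_{k,i}:i<g(k)\rangle$ be an $(m_k,\varepsilon)$-spread sequence of subsets of $\omega\setminus k$ of submeasure less than $2^{-k}$. Put
$$E^g_x=\bigcup\{F_{k,x(k)}:x(k)<g(k)\}.$$
Let $S^g_B(k)=\{i<g(k):F_{k,i}\subseteq B\}$ if $\varphi(B\setminus k)<\varepsilon$, and let $S^g_B(k)=\emptyset$ for the finitely many other $k$. The sequences are spread, so $|S^g_B(k)|<m_k$. If $E^g_x\subseteq^*B$, then for almost all $k$ the set $F_{k,x(k)}$ is defined and contained in $B$. Hence $S^g_B$ captures $x$.
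\end{proof}

Let $X\subseteq\omega^\omega$ have size less than $\add^*(\I)$. Choose $B\in\I$ almost containing $D_x$ for all $x\in X$, and then $C\in\I$ almost containing $E^{g_B}_x$ for all $x\in X$. The slalom $S^{g_B}_C$ captures every element of $X$. By Theorem \ref{slaloms}, $\add^*(\I)\leq\add(\Null)$.

If $\mathcal{B}$ is cofinal in $\I$, then $\mathcal{B}$ is infinite, and by the two claims every $x\in\omega^\omega$ is captured by $S^{g_B}_C$ for some $B,C\in\mathcal{B}$. Thus $\cof(\Null)\leq\cof(\I)$. The reverse inequalities are in Theorem \ref{known}.
\end{proof}

Definition \ref{udl} only involves finite sets, and $\varepsilon$ and $\delta$ may be taken rational. It is therefore absolute, and Theorem \ref{main}(1) follows.

\section{Tame submeasures}

We now show how to bound a subfamily of $\Exh(\varphi)$ by forcing, without adding slaloms that capture many reals. The first lemma is our version of the merging argument from \cite{CM}.

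\begin{lemma}\label{merge}
Let $\mathcal{A}\subseteq\Exh(\varphi)$. Suppose that for each $k$ the set $B_k$ almost contains every member of $\mathcal{A}$ and $\varphi(B_k)\leq2^{-k}$. For $A\in\mathcal{A}$ let $t_A(k)$ be the least $n$ with $A\setminus n\subseteq B_k$. If $\{t_A:A\in\mathcal{A}\}$ is $\leq^*$-bounded, then $\mathcal{A}$ has a $\subseteq^*$-upper bound in $\Exh(\varphi)$.
\end{lemma}
\begin{proof}
Let $g$ be a strictly increasing bound and put $B=\bigcup_k(B_k\cap g(k+1))$. Then $B\setminus g(k)\subseteq\bigcup_{j\geq k}B_j$ has submeasure at most $2^{1-k}$, so $B\in\Exh(\varphi)$. If $A\in\mathcal{A}$, then for almost all $k$ we have $A\cap[g(k),g(k+1))\subseteq B_k\cap g(k+1)\subseteq B$.
\end{proof}

The sets $B_k$ will be added by amoeba forcings. Call $\J\subseteq\Exh(\varphi)$ \emph{suitable} if it is nonempty and closed under finite unions and finite modifications. For such $\J$ and $k\in\omega$ let
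$$\QQ_\varphi(\J,k)=\{A\in\J:\varphi(A)<2^{-k}\},$$
where larger sets are stronger conditions.

\begin{lemma}\label{generic}
The union $B$ of a generic filter on $\QQ_\varphi(\J,k)$ satisfies $\varphi(B)\leq2^{-k}$ and almost contains every member of $\J$.
\end{lemma}
\begin{proof}
Each finite subset of $B$ lies in a single condition, so lower semicontinuity gives the first statement. If $p$ is a condition and $A\in\J$, then $p\cup(A\setminus n)$ is a condition for all large $n$. The second statement follows by density.
\end{proof}

The next definition keeps track of the widths of the slaloms we want to avoid.

\begin{definition}\label{tame}
A \emph{gauge} $H$ consists of an infinite set $b\subseteq\omega$ and functions $h_i:b\to\omega$, for $i\in\omega$, with $1\leq h_i(n)<h_{i+1}(n)$.
\begin{enumerate}
    \item A slalom $S$ on $b$ is \emph{$H$-narrow} if there is $i$ such that $|S(n)|\leq h_i(n)$ for almost all $n\in b$.
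    \item Let $\theta$ be regular and uncountable. A set $X\subseteq\omega^b$ is \emph{$(H,\theta)$-Luzin} if $|X|\geq\theta$ and each $H$-narrow slalom captures fewer than $\theta$ elements of $X$.
    \item A submeasure is \emph{$H$-tame} if for every $\varepsilon>0$ there is $\delta>0$ such that for every $i$ there is $j$ for which the following holds for almost all $n\in b$: among any $h_j(n)$ finite sets of submeasure less than $\delta$, there are $h_i(n)+1$ whose union has submeasure at most $\varepsilon$.
    \item A forcing is \emph{$H$-tame} if it is a union of countably many pieces such that, for every piece $Q$ and every $i$, there is $j$ for which the following holds for almost all $n\in b$: among any $h_j(n)$ conditions in $Q$, there are $h_i(n)+1$ with a common extension.
\end{enumerate}
\end{definition}

Every $\sigma$-centered forcing is $H$-tame. Every $H$-tame forcing is c.c.c., since its pieces contain no infinite antichains. Tameness of a submeasure, like Definition \ref{udl}, is absolute.

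Luzin sets are easy to add. Let $g:b\to\omega\setminus\{0\}$ eventually exceed each $h_i$. An $H$-narrow slalom captures only a meager subset of $\prod_{n\in b}g(n)$. So if we add $\lambda$ Cohen reals in this space, they form an $(H,\theta)$-Luzin set for every regular uncountable $\theta\leq\lambda$. This is also true if other Cohen reals are added at the same time.

\begin{proposition}\label{gauge}
Every uniformly density-like submeasure is $H$-tame for some gauge $H$ with $b=\omega$ and $h_0(n)=n+1$.
\end{proposition}
\begin{proof}
For $r\in\omega$ let $\delta_r$ and $L_r(m)$ witness Definition \ref{udl} for $\varepsilon=2^{-r}$. Put
$$L(m)=\max\{m,L_0(m),\dots,L_m(m)\},\qquad h_{i+1}(n)=L(h_i(n)+1).$$
If $n\geq r$, then $h_{i+1}(n)\geq L_r(h_i(n)+1)$. Hence $\delta_r$ and $j=i+1$ witness tameness for every $\varepsilon\geq2^{-r}$.
\end{proof}

\begin{proposition}\label{amoeba}
If $\varphi$ is $H$-tame, then so is $\QQ_\varphi(\J,k)$, for every suitable $\J$ and every $k$.
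\end{proposition}
\begin{proof}
Observe first that the word ``finite'' can be dropped from Definition \ref{tame}(3). Indeed, given $h_j(n)$ arbitrary sets of submeasure less than $\delta$, apply the definition to their intersections with each $N\in\omega$. The same $h_i(n)+1$ indices are selected for infinitely many $N$, and by lower semicontinuity they work for the original sets.

For each rational $\varepsilon>0$ fix a corresponding $\delta_\varepsilon$. For each finite $s$ with $\varphi(s)+\varepsilon<2^{-k}$ consider the piece
$$Q_{s,\varepsilon}=\{A\in\QQ_\varphi(\J,k):s\subseteq A\text{ and }\varphi(A\setminus s)<\delta_\varepsilon\}.$$
Every condition $A$ belongs to a piece: choose $\varepsilon$ with $\varphi(A)+\varepsilon<2^{-k}$, and let $s$ be a long enough initial segment of $A$.

Fix a piece $Q_{s,\varepsilon}$ and $i$, and take the $j$ given by the tameness of $\varphi$. For almost all $n\in b$, among any $h_j(n)$ conditions in the piece there are $h_i(n)+1$ whose union $U$ satisfies $\varphi(U\setminus s)\leq\varepsilon$. Then $U\in\J$ and $\varphi(U)\leq\varphi(s)+\varepsilon<2^{-k}$, so $U$ is a common extension.
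\end{proof}

The following preservation lemma follows the pattern of \cite{JS} and \cite{Bre}. We prove the form that we need.

\begin{lemma}\label{preserve}
Let $X$ be $(H,\theta)$-Luzin. Let $\PP_\gamma$ be a finite support iteration of c.c.c.\ forcings, each of which is forced to be $H$-tame or of size less than $\theta$. Then $\PP_\gamma$ forces that $X$ is $(H,\theta)$-Luzin.
\end{lemma}
\begin{proof}
We start with a remark on an arbitrary c.c.c.\ forcing. Suppose that some condition forces that $\dot S$ is an $H$-narrow slalom capturing at least $\theta$ elements of $X$. Then there are $i,n_0\in\omega$, a set $Y\subseteq X$ of size $\theta$ and conditions $p_x$, for $x\in Y$, such that
\begin{equation}\label{px}
p_x\Vdash\forall n\in b\setminus n_0\ \big(x(n)\in\dot S(n)\text{ and }|\dot S(n)|\leq h_i(n)\big).
\end{equation}
Indeed, at least $\theta$ many $x\in X$ have such a condition for some $i$ and $n_0$, and $\theta$ is regular and uncountable. For $Z\subseteq Y$ write $T_Z(n)=\{x(n):x\in Z\}$. If for some $j$ we have $|T_Z(n)|\leq h_j(n)$ for almost all $n\in b$, then a finite modification of $T_Z$ is an $H$-narrow slalom capturing all of $Z$. To reach a contradiction, it is enough to find such a $Z$ of size $\theta$ in a model where $X$ is still $(H,\theta)$-Luzin.

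We argue by induction on $\gamma$. At a successor step we work in the preceding model and apply the remark to the last iterand. If this iterand has size less than $\theta$, then $p_x$ is the same for all $x$ in some $Z$ of size $\theta$, and $|T_Z(n)|\leq h_i(n)$ for $n\geq n_0$.

If the iterand is $H$-tame, choose $Z$ of size $\theta$ such that the $p_x$ with $x\in Z$ lie in one piece. Take the $j$ corresponding to this piece and $i$. Suppose that $n\in b$ is large and $|T_Z(n)|\geq h_j(n)$. Pick $h_j(n)$ elements of $Z$ with distinct values at $n$. Some $h_i(n)+1$ of their conditions have a common extension, contradicting (\ref{px}). So $|T_Z(n)|<h_j(n)$ for almost all $n\in b$.

If $\gamma$ has uncountable cofinality, every slalom appears at an earlier stage and the induction hypothesis applies.

Finally, let $\gamma$ be a limit of countable cofinality and apply the remark to $\PP_\gamma$. Shrinking $Y$, we may assume that all $p_x$ belong to one $\PP_\beta$ with $\beta<\gamma$. Some condition of $\PP_\beta$ forces that $Z=\{x\in Y:p_x\in\dot G_\beta\}$ has size $\theta$. Otherwise, by the c.c.c., $Z$ would be forced to lie in a fixed ground model set of size less than $\theta$, although each $p_x$ forces $x\in Z$. Work in a $\PP_\beta$-extension where $|Z|=\theta$. Any finitely many $p_x$ with $x\in Z$ have a common extension, so (\ref{px}) gives $|T_Z(n)|\leq h_i(n)$ for $n\geq n_0$. This contradicts the induction hypothesis at $\beta$.
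\end{proof}

We can now prove Theorem \ref{main}(2), with prescribed values.

\begin{theorem}\label{separation}
Let $\I=\Exh(\varphi)$ be tall, with $\varphi$ uniformly density-like. Let $\kappa$ be regular and uncountable, and let $\lambda=\lambda^\omega\geq\kappa$. Then some c.c.c.\ extension satisfies
$$\add(\Null)=\omega_1,\qquad\add^*(\I)=\cof(\I)=\kappa,\qquad\cof(\Null)=\continuum=\lambda.$$
\end{theorem}
\begin{proof}
Take $H$ from Proposition \ref{gauge}, and add an $(H,\omega_1)$-Luzin set $X$ consisting of $\lambda$ Cohen reals. Continue with a finite support iteration of length $\kappa$, with intermediate models $V_\alpha$. For $\xi<\kappa$, use Hechler forcing at stage $\omega\xi$. At stage $\omega\xi+k+1$ use $\QQ_\varphi(\I,k)$, as computed in the current model. The whole forcing is c.c.c., and counting names gives $\continuum=\lambda$.

All iterands are $H$-tame by Proposition \ref{amoeba}, so $X$ remains $(H,\omega_1)$-Luzin by Lemma \ref{preserve}. In particular, a slalom with $|S(n)|\leq n+1$ captures only countably many elements of $X$. Theorem \ref{slaloms} gives $\add(\Null)=\omega_1$ and $\cof(\Null)\geq\lambda$.

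Fix $\xi<\kappa$ and let $B_k$ be the set added at stage $\omega\xi+k+1$. By Lemma \ref{generic}, $\varphi(B_k)\leq2^{-k}$ and $B_k$ almost contains each $A\in\I\cap V_{\omega\xi}$. The functions $t_A$ of Lemma \ref{merge} belong to $V_{\omega(\xi+1)}$, so the next Hechler real dominates them. Hence some $C_\xi\in\I$ almost contains every member of $\I\cap V_{\omega\xi}$.

In the final model, any fewer than $\kappa$ members of $\I$ lie in a single $V_{\omega\xi}$. Therefore $\add^*(\I)\geq\kappa$ and $\{C_\xi:\xi<\kappa\}$ is cofinal. By Theorem \ref{known}, $\kappa\leq\add^*(\I)\leq\cof(\I)\leq\kappa$.
\end{proof}

\section{Logarithmic ideals}

It remains to see that a tall ideal can have a uniformly density-like submeasure. Our examples use logarithmic submeasures, of the kind employed by Louveau and Veli\v{c}kovi\'c \cite{LV} in their study of cofinal types. Define
$$w(0)=2,\qquad f(n)=w(n)^{n+1},\qquad w(n+1)=2^{f(0)+\dots+f(n)}.$$
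Note that $w$ is increasing and $w(n+1)\geq w(n)^{n+1}$. For an infinite $a\subseteq\omega$ let $\Delta_a=\{(n,i):n\in a,\ i<f(n)\}$. For $A\subseteq\Delta_a$ write $A_n=\{i:(n,i)\in A\}$, and put
$$\varphi_a(A)=\sup_{n\in a}\frac{\log(1+|A_n|)}{\log w(n)},\qquad\I_a=\Exh(\varphi_a).$$
This is a submeasure because $1+u+v\leq(1+u)(1+v)$ for $u,v\geq0$. A set belongs to $\I_a$ exactly when the displayed quotients tend to $0$. In particular $\Delta_a\notin\I_a$, while the graph of every function in $\prod_{n\in a}f(n)$ belongs to $\I_a$. Thus $\I_a$ is a tall analytic P-ideal.

\begin{lemma}\label{pigeon}
Let $m,n\geq1$ and $n^+=\min(a\setminus n)$. Among any $m\cdot w(n)$ subsets of $\Delta_a$ of submeasure less than $\delta$, there are $m$ whose union $U$ satisfies
$$\varphi_a(U)\leq\delta+\frac{\log m}{\log w(n^+)}.$$
\end{lemma}
\begin{proof}
The set $\Delta_a\cap(n\times\omega)$ has at most $w(n)$ subsets, so some $m$ of the given sets have the same intersection with it. Let $U$ be their union and let $l\in a$. If $l<n$, then $1+|U_l|\leq w(l)^\delta$. Otherwise $l\geq n^+$ and $1+|U_l|\leq m\cdot w(l)^\delta$. Taking logarithms gives the estimate.
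\end{proof}

For an infinite $b\subseteq\omega$ let $H_b$ be the gauge on $b$ given by $h_i(n)=w(n)^{i+1}$. Observe that $f$ eventually exceeds each $h_i$.

\begin{proposition}\label{logprops}
Let $a,b\subseteq\omega$ be infinite.
\begin{enumerate}
    \item $\varphi_a$ is uniformly density-like.
    \item If $a\cap b$ is finite, then $\varphi_a$ is $H_b$-tame.
    \item If $\prod_{n\in b}f(n)$ has an $(H_b,\theta)$-Luzin subset, then $\add^*(\I_b)\leq\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Given $\varepsilon$, let $\delta=\varepsilon/2$. Given $m\geq1$, choose $n\geq1$ such that $\log m/\log w(n)<\varepsilon/2$. By Lemma \ref{pigeon}, $L=m\cdot w(n)$ works.

(2) Given $\varepsilon$, let $\delta=\varepsilon/2$, and given $i$, let $j=i+2$. Take $n\in b\setminus a$ with $n\geq 1$, and put $m=h_i(n)+1$. Then $m\leq w(n)^{i+2}$, so $m\cdot w(n)\leq h_j(n)$. Since $n^+\geq n+1$, we have
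$$\frac{\log m}{\log w(n^+)}\leq\frac{i+2}{n+1}.$$
This is at most $\varepsilon/2$ for large $n$, and Lemma \ref{pigeon} applies.

(3) If $B\in\I_b$, then $|B_n|\leq w(n)$ for almost all $n\in b$, so $n\mapsto B_n$ is an $H_b$-narrow slalom. It captures every function whose graph is almost contained in $B$. Hence the graphs of any $\theta$ elements of the Luzin set have no upper bound in $\I_b$.
\end{proof}

The first item and Theorem \ref{separation}, applied over a model of GCH, answer the problem from the introduction.

\begin{corollary}\label{answer}
It is consistent that the tall analytic P-ideal $\I_\omega$ satisfies
$$\add(\Null)=\omega_1<\add^*(\I_\omega)=\cof(\I_\omega)=\omega_2<\cof(\Null)=\omega_3.$$
\end{corollary}

The other two items show that almost disjoint sets give ideals with independent additivities. The iteration below is arranged as in \cite{KO} and \cite{BreMej}.

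\begin{theorem}\label{many}
Let $\mathcal{A}$ be an almost disjoint family of infinite subsets of $\omega$, and let $\lambda=\lambda^{<\lambda}$ be uncountable. For each $a\in\mathcal{A}$ let $\kappa_a\leq\lambda$ be a regular uncountable cardinal. Then some c.c.c.\ extension satisfies $\bbb=\continuum=\lambda$ and $\add^*(\I_a)=\kappa_a$ for all $a\in\mathcal{A}$.
\end{theorem}
\begin{proof}
Note that $\lambda$ is regular and $|\mathcal{A}|\leq\continuum\leq\lambda$. With a finite support product, add for each $a\in\mathcal{A}$ a set $X_a$ of $\lambda$ Cohen reals in $\prod_{n\in a}f(n)$. Then $X_a$ is $(H_a,\kappa_a)$-Luzin.

Continue with a finite support iteration of length $\lambda$. At even stages use Hechler forcing. At odd stages use forcings $\QQ_{\varphi_a}(\J,k)$, where $a\in\mathcal{A}$, $k\in\omega$ and $\J\subseteq\I_a$ is suitable of size less than $\kappa_a$. These are c.c.c.\ by Propositions \ref{logprops}(1), \ref{gauge} and \ref{amoeba}. Every such triple $(a,\J,k)$ of the final model appears in an intermediate model. As $\lambda^{<\lambda}=\lambda$, the usual bookkeeping ensures that all of them are used. The final model satisfies $\bbb=\continuum=\lambda$.

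Fix $a\in\mathcal{A}$. A subfamily of $\I_a$ of size less than $\kappa_a$ is contained in a suitable $\J$ of size less than $\kappa_a$. By Lemma \ref{generic}, for each $k$ there is a set of submeasure at most $2^{-k}$ almost containing every member of $\J$. Since $|\J|<\bbb$, Lemma \ref{merge} bounds $\J$ in $\I_a$. So $\add^*(\I_a)\geq\kappa_a$.

The iterands used for $a$ have size less than $\kappa_a$. All other iterands are $H_a$-tame, by Propositions \ref{logprops}(2) and \ref{amoeba} and because Hechler forcing is $\sigma$-centered. By Lemma \ref{preserve} the set $X_a$ remains $(H_a,\kappa_a)$-Luzin, and Proposition \ref{logprops}(3) gives $\add^*(\I_a)\leq\kappa_a$.
\end{proof}

For instance, over a model of GCH we may take $|\mathcal{A}|=\omega_1$ and $\lambda=\aleph_{\omega_1+1}$, and obtain uncountably many different additivities. All the cofinalities equal $\continuum$ in this model.

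\begin{question}
Can the cardinals $\cof(\I_a)$ take infinitely many values in one model?
\end{question}

\section{Covering numbers}

In this section we build a submeasure with an extreme form of spread sequences, in which a bounded number of terms already covers the whole space. For $n\geq2$ let $\Omega_n$ be the set of all functions from $n$ to $n$, and let $\Omega=\bigcup_{n\geq2}\Omega_n$. For $1\leq k\leq n$ and $i<n$ put
$$C(n,k,i)=\{x\in\Omega_n:i\notin\{x(0),\dots,x(k-1)\}\}.$$
These sets decrease as $k$ grows. For fixed $n$ and $k$, any $k+1$ of them with distinct values of $i$ cover $\Omega_n$.

For $A\subseteq\Omega_n$ let $\psi_n(A)$ be the least value of $\sum_j1/k_j$ over all finite covers of $A$ by sets $C(n,k_j,i_j)$. This is a variant of a classical construction of pathological submeasures (compare \cite{Maz}). Define
$$\psi(A)=\sup_n\psi_n(A\cap\Omega_n),\qquad\K=\Exh(\psi)=\{A\subseteq\Omega:\psi_n(A\cap\Omega_n)\to0\}.$$

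\begin{proposition}\label{Kideal}
$\K$ is a tall analytic P-ideal, and $\psi$ is not uniformly density-like.
\end{proposition}
\begin{proof}
We first show that $\psi_n(\Omega_n)\geq1$, so that $\K$ is proper. Consider sets $C(n,k_j,i_j)$, for $1\leq j\leq r$, with $k_1\leq\dots\leq k_r$ and $\sum_j1/k_j<1$. Then $j/k_j<1$, so $j<k_j\leq n$ for each $j$. Any $x\in\Omega_n$ with $x(j-1)=i_j$ for all $j$ lies outside all these sets.

Each $x\in\Omega_n$ belongs to $C(n,n-1,i)$ for some $i$. So $\psi(\{x\})\leq1/(n-1)$, and $\K$ is tall. Finally, $\langle C(n,k,i):i<n\rangle$ is a $(k+1,1)$-spread sequence of sets of submeasure at most $1/k$, and $n$ can be arbitrarily large.
\end{proof}

For $z\in2^\omega$ and $n\geq2$ let $e_z(n)<n$ be the number whose binary digits are the first $\lfloor\log_2n\rfloor$ values of $z$. The functions $e_z$ form an eventually different family. For $z\in2^\omega$ and $y\in\omega^\omega$ put
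$$B_{z,y}=\bigcup\{C(n,k,e_z(n)):n\geq2\text{ and }1\leq k\leq n\leq y(k)\}.$$
The set $B_{z,y}\cap\Omega_n$ is either empty or equal to $C(n,k,e_z(n))$, where $k\geq1$ is least with $y(k)\geq n$. This $k$ tends to infinity with $n$, so $B_{z,y}\in\K$.

The proof of $\cov^*(\Z)\leq\ddd$ in \cite{RS} uses $\omega_1$ many small sets, a bounded number of which always cover infinitely many blocks. Here they cover almost all blocks, and for this reason an unbounded family will suffice.

\begin{lemma}\label{hit}
Let $X\subseteq\Omega$ be infinite. For all but countably many $z\in2^\omega$ there is $g_{X,z}\in\omega^\omega$ such that $X\cap B_{z,y}$ is infinite whenever $y\not\leq^*g_{X,z}$.
\end{lemma}
\begin{proof}
For $k\geq1$ let $A_{z,k}=\bigcup\{C(n,k,e_z(n)):n\geq\max\{k,2\}\}$. If $z_0,\dots,z_k$ are distinct, then so are $e_{z_0}(n),\dots,e_{z_k}(n)$ for almost all $n$. Hence $A_{z_0,k}\cup\dots\cup A_{z_k,k}$ is cofinite in $\Omega$. It follows that for each $k$ there are at most $k$ reals $z$ with $X\cap A_{z,k}$ finite.

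Take $z$ outside these countably many exceptions. For $k\geq1$ let $g_{X,z}(k)$ be the least $n\geq\max\{k,2\}$ such that $X$ meets $C(n,k,e_z(n))$, and put $g_{X,z}(0)=0$. If $k\geq1$ and $y(k)>g_{X,z}(k)$, then $X\cap B_{z,y}$ meets $\Omega_n$ for $n=g_{X,z}(k)\geq k$. When this happens for infinitely many $k$, the set $X\cap B_{z,y}$ is infinite.
\end{proof}

\begin{theorem}\label{covering}
$\cov^*(\K)\leq\bbb$ and $\ddd\leq\non^*(\K)$. Moreover, every forcing which diagonalizes $\K$ adds a dominating real.
\end{theorem}
\begin{proof}
Let $Z\subseteq2^\omega$ have size $\omega_1$ and let $Y\subseteq\omega^\omega$ be unbounded of size $\bbb$. By Lemma \ref{hit}, every infinite subset of $\Omega$ has infinite intersection with $B_{z,y}$ for some $z\in Z$ and $y\in Y$. This gives the first inequality.

Let $\mathcal{X}$ be a family of fewer than $\ddd$ infinite subsets of $\Omega$. As $|\mathcal{X}|\cdot\omega<\continuum$, there is $z$ such that $g_{X,z}$ exists for all $X\in\mathcal{X}$. Choose $y$ which is not dominated by any of these functions. Then $B_{z,y}$ has infinite intersection with every $X\in\mathcal{X}$, which gives the second inequality.

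Finally, suppose that an extension of $V$ contains an infinite $X\subseteq\Omega$ almost disjoint from all members of $\K\cap V$. If the reals of $V$ are countable in the extension, they are dominated. Otherwise Lemma \ref{hit}, applied in the extension, provides $z\in V$ for which $g_{X,z}$ exists. For every $y\in\omega^\omega\cap V$ we have $B_{z,y}\in\K\cap V$, and therefore $y\leq^*g_{X,z}$.
\end{proof}

To conclude we return to the tree ideals. Let $\ell^0_{\mathcal{B}}(\I)$ and $m^0_{\mathcal{B}}(\I)$ be the Borel parts of the ideals of $\I$-Laver and $\I$-Miller trees. It is proved in \cite{CM} that their additivities lie between $\min\{\bbb,\add^*_\omega(\I)\}$ and $\add^*_\omega(\I)$, and that $\add^*_\omega(\I)=\add^*(\I)$ for P-ideals. Our results can thus be collected as follows.

\begin{theorem}
For a tall analytic P-ideal $\I=\Exh(\varphi)$ we have $\add(\ell^0_{\mathcal{B}}(\I))=\add(m^0_{\mathcal{B}}(\I))=\add^*(\I)$, and the following are equivalent:
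\begin{enumerate}[itemsep=0.3mm]
    \item $\varphi$ is not uniformly density-like,
    \item $\add^*(\I)=\add(\Null)$ in every forcing extension,
    \item $\cof(\I)=\cof(\Null)$ in every forcing extension.
\end{enumerate}
These conditions hold for $\K$ and fail for each $\I_a$.
\end{theorem}
\begin{proof}
The first statement follows from the quoted results of \cite{CM} and Theorem \ref{known}. Theorem \ref{top} and absoluteness show that (1) implies (2) and (3). If (1) fails, then Theorem \ref{separation} with $\omega_1<\kappa<\lambda$ refutes both. The examples come from Propositions \ref{Kideal} and \ref{logprops}(1).
\end{proof}

We have no comparable characterization for the covering number.

\begin{question}
For which submeasures $\varphi$ does every forcing that diagonalizes $\Exh(\varphi)$ add a dominating real?
\end{question}

\end{document}
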